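# CLASSICAL LIMIT OF A SCHRÖDINGER CAT IN A DISCONTINUOUS POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a system with finitely many degrees of freedom, coupled to a Markovian thermal environment, in a nonlinear potential that may jump across curved hypersurfaces or contain tunnel barriers of thickness $O(\hbar)$. We prove that the wave function localizes into a generalized coherent state in a time $O(\hbar^{1/2}\log^2\hbar)$, and does so again after each collision with an interface. As $\hbar\to0$ its center converges to a Langevin process that is reflected or refracted at random, with the quantum scattering probabilities. The density matrix follows this process in trace norm. The initial states need only have a limiting phase-space distribution that gives no weight to the interfaces. A cat state shows that this condition cannot be dropped.

## 1. INTRODUCTION

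Contact with an environment is the usual explanation of why a macroscopic body has a trajectory. Presilla [1], reviewing work with Onofrio and Patriarca [2], made this quantitative for a system linearly coupled to a bath of oscillators. In a quadratic potential the stochastic wave function approaches a coherent state on the time scale $\hbar^{1/2}$. A scaling argument then suggests that the limit $\hbar\to0$ exists and is classical for nonlinear potentials too.

The quadratic theory goes back to Diósi [3] and to Halliwell and Zoupas [4]; see [5] for a mathematical treatment of the free particle. For nonlinear potentials, Bauer, Bernard and Jin [6] conjectured that individual trajectories converge to Langevin motion. For the averaged state, Hernández, Ranard and Riedel [7] proved trace-norm correspondence beyond the Ehrenfest time, and further bounds were obtained in [8–10]. These theorems require several bounded derivatives of the potential.

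A discontinuity raises two new difficulties. It reflects a finite fraction of a wave however small $\hbar$ is, and the resulting waves can meet again and interfere. For isolated systems, Miller [11] derived the reflection and refraction of Wigner measures under hypotheses that exclude such interference. Jin and Novak [12] use the incoherent scattering rule as a model for thin barriers. For open systems, Bedingham and Halliwell [13] argued that coupling to position does not readily suppress reflection.

Here we prove localization and the existence of the limit for piecewise smooth potentials in any dimension, with no hypothesis on interference or grazing incidence. The limit is Markovian, but it is not Newtonian, since reflection above a step survives. We work at fixed coupling and on bounded time intervals. Unlike [7–10], we give no convergence rate.

## 2. DYNAMICS WITH AN ENVIRONMENT AND WITH INTERFACES

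We take unit mass, $q\in\mathbb R^d$, and the Hamiltonian $p^2/2+V_\hbar(q)$, where

$$V_\hbar(q)=V(q)+U\big(q,\,s_1(q)/\hbar,\dots,s_K(q)/\hbar\big).\tag{1}$$

All functions are real, and we assume the following.

* $V$ is $C^2$ with bounded Hessian.
* Each $s_k$ is $C^2$ with bounded first and second derivatives, and $|\nabla s_k|=1$ where $|s_k|$ is below a fixed positive constant. Any two of the interfaces $\Gamma_k=\{s_k=0\}$ meet in a set of zero surface measure.
* $U(q,y)$ is Borel, $C^2$ in $q$, and bounded together with its first two $q$-derivatives. For some $y_0>0$, it depends on $y_k$ only through its sign when $|y_k|\ge y_0$.

Put $\Gamma=\bigcup\Gamma_k$. Each sign pattern $\epsilon\in\{\pm1\}^K$ defines a *cell* $\{\epsilon_ks_k>0\text{ for all }k\}$ and a $C^2$ potential $V_\epsilon=V+U(\cdot,\epsilon y_0)$ on all of $\mathbb R^d$. Outside a layer of thickness $O(\hbar)$, $V_\hbar=V_\epsilon$ in that cell.

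The class (1) includes $\hbar$-independent steps, finite wells with curved or polyhedral walls, tunnel barriers, and particles with square-well pair interactions.

### Classical motion

Let $\gamma$ be the friction and $\kappa=\sqrt{2\gamma k_BT}$. We use only $\gamma\ge0$ and $\kappa>0$, so frictionless position measurement is also covered. Inside a cell the process $Z=(x,v)$ obeys

$$dx=v\,dt,\qquad dv=-[\gamma v+\nabla V_\epsilon(x)]\,dt+\kappa\,dW.\tag{2}$$

Suppose it reaches a point $x$ lying on exactly one interface $\{s=0\}$. Orient $s$ so that the particle comes from $s<0$, and label the adjacent cells $-$ and $+$. Write

$$\mathbf n=\nabla s(x),\qquad v=v_\parallel+w\mathbf n,\qquad J=V_+(x)-V_-(x).$$

Such a collision is *regular* if $w>0$ and $w^2\ne2J$. Let $U_x(y)$ be the profile of $U$ across this interface, with the other $y_k$ frozen at $y_0\,\mathrm{sign}\,s_k(x)$. There is a unique solution of

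$$\mathcal Hu:=\tfrac12u''+\big[\tfrac12w^2+U_x(-y_0)-U_x(y)\big]u=0,\qquad
u=\begin{cases}e^{iwy}+S_re^{-iwy},&y\le-y_0,\\ S_te^{iw'y},&y\ge y_0,\end{cases}\tag{3}$$

where $w'=\sqrt{w^2-2J}$ is positive or positive imaginary.

Put $R=|S_r|^2$. Constancy of the Wronskian gives $R=1$ if $w'$ is imaginary and $1-R=|S_t|^2w'/w$ otherwise. It also shows that $R$ is the same from both sides at equal normal energy. The amplitudes are continuous at regular collisions. For a sharp step and real $w'$, $R=(w-w')^2/(w+w')^2$.

The particle leaves with velocity $v_-=v_\parallel-w\mathbf n$ with probability $R$, and with velocity $v_+=v_\parallel+w'\mathbf n$ otherwise. We call $z=(x,v)$ *admissible* if $x\notin\Gamma$, or if $z$ is an outgoing state of a regular collision.

**Lemma 1.** *From any admissible point, almost surely, all collisions are regular and finitely many occur in bounded time. A given $t>0$ is almost surely not a collision time.*

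*Proof.* We adapt the flux argument used for billiards. Fix a cell and run (2) on all of $\mathbb R^d$, ignoring the interfaces. For a fixed Brownian path, $(x,v-\kappa W)$ follows a $C^1$ flow with Jacobian $e^{-d\gamma t}$. Distribute the initial point by Lebesgue measure. By the area formula, the mean counting measure of the points $(t,x_t,v_t)$ with $x_t\in\Gamma$ is

$$\nu=e^{d\gamma t}\,|\mathbf n\cdot v|\,dt\,dS(x)\,dv .$$

Irregular collisions form a $\nu$-null set, so they do not occur for almost every initial point. By Girsanov's theorem the law at each positive time is absolutely continuous. Hence they occur at no positive time, whatever the initial point. Absolute continuity also excludes a collision at a prescribed time. The strong Markov property extends both facts to successive flights.

Let $\mathcal K$ be the kernel that sends a starting time and state to those of the next collision, and put $\nu_0=\delta_0(dt)\,dz$. In the unrestricted motion, the initial stay in a cell and the stays begun by entrances end in distinct exits. Summing over cells gives $(\nu_0+\nu)\mathcal K\le\nu$.

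The scattering kernel $\mathcal S$ preserves $\nu$, because $w\,dw=w'dw'$ and $R$ is the same from both sides. The distributions of the successive collisions of $Z$ are $\nu_1=\nu_0\mathcal K$ and $\nu_{n+1}=\nu_n\mathcal S\mathcal K$. Induction gives $\nu_1+\dots+\nu_n\le\nu$. Thus, for almost every initial point, only finitely many collisions occur in any bounded set of $(t,z)$.

There is no escape to infinity in finite time. Indeed, for large $C$ the function $C+|x|^2+|v|^2/2+(V_\epsilon-V)(x)$ is positive, is unchanged by collisions, and has drift bounded by a multiple of itself. So collisions do not accumulate for almost every initial point.

From any admissible point, the first collision takes positive time, and the law at time $t$ before that collision is absolutely continuous. Letting $t\downarrow0$ finishes the proof. ∎

### Quantum motion

Put $\beta=\gamma/2\kappa$ and

$$A=\frac\kappa\hbar q+i\beta p,\qquad 
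G=-\frac i\hbar\Big[\frac{p^2}2+V_\hbar+\frac\gamma4(q\cdot p+p\cdot q)\Big]-\frac12A^\dagger\!\cdot A .$$

The equation of [1], with one real noise per coordinate, is

$$d\psi=\big[G+\langle A\rangle^*\!\cdot A-\tfrac12|\langle A\rangle|^2\big]\psi\,dt+(A-\langle A\rangle)\psi\cdot dW.\tag{4}$$

A shift of the origin of $q$ changes it only by a global phase. As usual, we define its solution through the linear equation

$$d\phi=G\phi\,dt+A\phi\cdot dY,\tag{5}$$

where the record $Y$ is a Brownian motion under a reference measure $P_0$.

Let $N=q^2+p^2$. For a $C^2$ potential with bounded Hessian, the commutator with $N$ is $N$-bounded, and the results of Fagnola and Mora [14, Sec. 2] apply. They state that each $\phi_0\in D(N)$ has a unique continuous strong solution, that $E_0\|N\phi_t\|^2$ is locally bounded, and that $\|\phi_t\|^2$ is a martingale.

We extend this solution to $L^2$ by continuity and add the bounded term $V_\hbar-V$ by iterating Duhamel's formula. The result is a continuous strong Markov process, linear in $\phi_0$. It solves (5) when tested against $D(N)$, and its squared norm is still a martingale.

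The physical measure is $P=\|\phi_t\|^2P_0$ on events up to time $t$. Under it, $\psi_t=\phi_t/\|\phi_t\|$ solves (4) up to a global phase. The reduced density matrix is $\rho_t=E|\psi_t\rangle\langle\psi_t|$.

## 3. LOCALIZATION INTO A COHERENT STATE BETWEEN COLLISIONS

Set

$$\lambda=\sqrt{\gamma^2+2i\kappa^2/\hbar},\qquad\alpha=\lambda-\gamma,\qquad\eta=\hbar\beta\alpha-i\kappa ,$$

so that $\lambda$ and $\alpha$ are asymptotic to $(1+i)\kappa\hbar^{-1/2}$. The free-particle coherent states of [1] are

$$g_z(q)=e^{iv\cdot(q-x)/\hbar}a(q-x),\qquad a(q)=\Big(\frac{\operatorname{Im}\alpha}{\pi\hbar}\Big)^{d/4}e^{i\alpha q^2/2\hbar}.$$

Let $\Pi_z$ be the projection onto $g_z$, and $\Pi_z^\perp=1-\Pi_z$. We use the scales

$$L=|\log\hbar|,\qquad \ell=\hbar^{3/4},\qquad r=\ell L,\qquad t_1=\hbar^{1/2}L^2 .$$

The position and momentum widths of $g_z$ are of order $\ell$ and $\hbar^{1/4}$.

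**Theorem.** *Let $\psi_0^\hbar$ be unit vectors such that, for all $\xi,\xi'\in\mathbb R^d$,*

$$\langle\psi_0^\hbar,e^{i(\xi\cdot q+\xi'\cdot p)}\psi_0^\hbar\rangle\longrightarrow\int e^{i(\xi\cdot x+\xi'\cdot v)}\,d\mu_0\qquad(\hbar\to0),\tag{6}$$

*where $\mu_0$ is a probability measure with $\mu_0(\Gamma\times\mathbb R^d)=0$. Let $Z$ start from $\mu_0$, and denote its law at time $t$ by $\mu_t$. There are phase-space processes $Z^\hbar$ and stopping times $0=\tau^\hbar_0\le\tau^\hbar_1\le\cdots\le\infty$, determined by the record, with the following properties.*

*(i) $Z^\hbar$ converges in law to $Z$ in the Skorokhod topology. Jointly, $\tau_n^\hbar$ converges to the $n$-th collision time of $Z$.*

*(ii) For every finite $\bar t$,*

$$\sup\Big\{\|\Pi^\perp_{Z_t^\hbar}\psi_t\|:\ t\le\bar t,\ \ t\notin\bigcup_{n\ge0}[\tau_n^\hbar,\tau_n^\hbar+2t_1]\Big\}\longrightarrow0\quad\text{in probability}.$$

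*(iii) For every $t>0$, in trace norm,*

$$\Big\|\rho_t-\int\Pi_z\,\mu_t(dz)\Big\|_1\longrightarrow0 .$$

The proof follows a trajectory through its initial localization, its flights and its collisions. Comparison with Gaussian states through Duhamel's formula is also the method of [7]. We apply it to (5), where it controls the state and the law of the record together.

Below, $\|\Phi\|_*=(E_0\|\Phi\|^2)^{1/2}$. Constants $C,c>0$ are independent of $\hbar$, but may depend on the time horizon and on the limiting phase-space point.

### Comparison of solutions

**Lemma 2.** *Let $\phi$ solve (5). Let $\Phi$ be a continuous adapted process with*

$$d\Phi=(G\Phi+f)\,dt+(A\Phi+h)\cdot dY,$$

*where $N\Phi$, $f$ and $N^{1/2}h$ are square integrable on bounded time intervals. Put $F=f+A^\dagger\!\cdot h$. For a bounded stopping time $\tau$, define*

$$\delta=\|\Phi_0-\phi_0\|+\int\|F_t1_{t<\tau}\|_*\,dt+\Big(\int\|h_t1_{t<\tau}\|_*^2\,dt\Big)^{1/2}.$$

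*Then $\|\Phi_\sigma-\phi_\sigma\|_*\le2\delta$ for every stopping time $\sigma\le\tau$. If $\|\phi_0\|=1$ and $\delta\to0$, then $P$ and $\|\Phi_\tau\|^2P_0$ differ by $o(1)$ in total variation on events up to $\tau$, and $\sup_{t\le\tau}\|\Phi_t-\phi_t\|/\|\phi_t\|\to0$ in $P$-probability.*

*Proof.* Since $G+G^\dagger+A^\dagger\!\cdot A=0$, Itô's formula gives $\|\Phi\|^2$ the drift $2\operatorname{Re}\langle\Phi,F\rangle+\|h\|^2$, and gives $\langle\Phi,\phi\rangle$ the drift $\langle F,\phi\rangle$. Thus, for $e=\Phi-\phi$, the drift of $\|e\|^2$ is $2\operatorname{Re}\langle e,F\rangle+\|h\|^2$. The quantity $M=\sup_\sigma\|e_\sigma\|_*$ therefore satisfies

$$M^2\le\|e_0\|^2+2M\int\|F1_{t<\tau}\|_*\,dt+\int\|h1_{t<\tau}\|_*^2\,dt,$$

so $M\le2\delta$. The total variation bound follows by Cauchy–Schwarz. If $\sigma$ is the first time that $\|e\|\ge\varepsilon\|\phi\|$, then

$$P(\sigma\le\tau)=E_0[\|\phi_\sigma\|^2;\sigma\le\tau]\le4\delta^2/\varepsilon^2.\qquad∎$$

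The same conclusions hold for two exact solutions with close initial vectors, because their squared distance is a martingale. For comparison with $\phi=0$, the variational Itô formula requires only $N^{1/2}\Phi$ to be square integrable.

Let $\phi^\epsilon$ solve (5) with potential $V_\epsilon$ and initial vector $\chi\in D(N)$. For $\Phi=X_t\phi^\epsilon$, the errors relative to that equation are

$$F=(\partial_tX+\mathcal LX)\phi^\epsilon,\qquad h=[X,A]\phi^\epsilon,\qquad\mathcal LX=G^\dagger X+XG+A^\dagger\!\cdot XA .$$

Direct computation gives

$$\begin{aligned}
\mathcal L\theta(q)&=\nabla\theta\cdot p+\tfrac12(\hbar^2\beta^2-i\hbar)\Delta\theta,&[\theta,A]&=-\hbar\beta\nabla\theta,\\
\mathcal Lp&=-\gamma p-\nabla V_\epsilon,&[p_j,A_k]&=-i\kappa\delta_{jk}.
\end{aligned}\tag{7}$$

If $V_\hbar=V_\epsilon$ on the support of $\theta$, then $\theta\phi^\epsilon$ has the same errors relative to the full equation.

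Suppose $\|\chi\|\le2$ and $\|q\chi\|+\|p\chi\|\le M$, with $M\ge1$. Lemma 2, (7) and Gronwall's inequality give $\|q\phi^\epsilon_t\|_*+\|p\phi^\epsilon_t\|_*\le CM$ for $t\le1$. For any fixed $(x,v)$ they then give

$$\begin{aligned}
\|(p-v)\phi_t^\epsilon\|_*&\le C\big(\|(p-v)\chi\|+Mt+\sqrt t\big),\\
\|(q-x-tv)\phi_t^\epsilon\|_*&\le C\Big(\|(q-x)\chi\|+\int_0^t\|(p-v)\phi^\epsilon_{t'}\|_*\,dt'+\hbar\Big).
\end{aligned}\tag{8}$$

### Initial localization

As in [4], we use the annihilation operator of the coherent states, $B=p-\alpha q$. It satisfies $Bg_z=bg_z$, where $z\mapsto b=v-\alpha x$ is a real-linear bijection onto $\mathbb C^d$. Solve

$$db=-\lambda b\,dt+\eta\,dY,\qquad b_0=0,\tag{9}$$

and let $\hat z=(\hat x,\hat v)$ correspond to $b_{t_1}$. This point depends on neither the initial vector nor the cell. Consequently, all components of a superposition are driven to the same coherent state.

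**Lemma 3.** *If $\chi\in D(N)$, $\|\chi\|\le2$ and $\|q\chi\|+\|p\chi\|\le CL$, then at time $t_1$*

$$\|\Pi_{\hat z}^\perp\phi^\epsilon\|_*\le C\hbar^{1/4}L,\qquad\|(q-\hat x)\phi^\epsilon\|_*\le C\ell,\qquad\|(p-\hat v)\phi^\epsilon\|_*\le C\hbar^{1/4}.$$

*Proof.* The identity $\alpha^2+2\gamma\alpha=2i\kappa^2/\hbar$ gives

$$[B_j,A_k]=\eta\delta_{jk},\qquad[B,G]=\eta A-\lambda B-\nabla V_\epsilon .$$

Hence each component of $\zeta=(B-b)\phi^\epsilon$ satisfies

$$d\zeta_j=(G\zeta_j-\lambda\zeta_j-\partial_jV_\epsilon\,\phi^\epsilon)\,dt+A\zeta_j\cdot dY.$$

Apply Lemma 2 to $e^{\lambda t}\zeta_j$ and the zero solution, stopping $b$ at a large level and using Fatou's lemma. This yields

$$\|\zeta_{t_1}\|_*\le Ce^{-t_1\operatorname{Re}\lambda}\|B\chi\|+CL/\operatorname{Re}\lambda\le C\hbar^{1/2}L .$$

Since $[B_j,B_k^\dagger]=2\hbar\operatorname{Im}\alpha\,\delta_{jk}$, we have $(B-b)^\dagger\!\cdot(B-b)\ge2\hbar\operatorname{Im}\alpha\,\Pi_{\hat z}^\perp$. This proves the first bound. The commutator also gives $\|(B-b)^\dagger\phi^\epsilon\|_*\le C\hbar^{1/4}$. The other two bounds follow from

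$$q-\hat x=\frac{(B-b)^\dagger-(B-b)}{2i\operatorname{Im}\alpha},\qquad p-\hat v=B-b+\alpha(q-\hat x).\qquad∎$$

**Lemma 4.** *Under the hypotheses of the Theorem, $\|\Pi^\perp_{\hat z}\psi_{t_1}\|\to0$ in probability, and $\hat z$ converges in law to $\mu_0$.*

*Proof.* Fix a smooth step $\theta$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Fix also a smooth compactly supported $\omega$, equal to $1$ near the origin. Put

$$\chi_\epsilon=\prod_k\theta(\epsilon_kLs_k)\;\omega(q/L)\,\omega(p/L)\,\psi_0,\qquad\theta_\epsilon=\prod_k\theta(2\epsilon_kLs_k).$$

By (6), the position and momentum distributions converge weakly to the marginals of $\mu_0$. Since $\mu_0$ gives no weight to $\Gamma$, we have $\psi_0=\sum\chi_\epsilon+o(1)$.

Each $\chi_\epsilon$ satisfies the hypotheses of Lemma 3, and $\theta_\epsilon\chi_\epsilon=\chi_\epsilon$. Let $\phi^\epsilon$ be its evolution in $V_\epsilon$. By (7), $\theta_\epsilon\phi^\epsilon$ has errors $\|F\|_*\le CL^2$ and $\|h\|_*\le C\hbar L$, both for $V_\hbar$ and for $V_\epsilon$. Lemma 2 gives, in $\|\cdot\|_*$ at time $t_1$,

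$$\phi=\sum\theta_\epsilon\phi^\epsilon+o(1),\qquad\theta_\epsilon\phi^\epsilon=\phi^\epsilon+o(1).$$

Lemma 3 now yields $E\|\Pi^\perp_{\hat z}\psi_{t_1}\|^2=\|\Pi_{\hat z}^\perp\phi_{t_1}\|_*^2\to0$. With $X=e^{i(\xi\cdot q+\xi'\cdot p)}$, it also yields

$$E\,e^{i(\xi\cdot\hat x+\xi'\cdot\hat v)}=E_0\langle\phi_{t_1},X\phi_{t_1}\rangle+o(1).$$

The operator $X$ translates by $O(\hbar)$, while the supports of the $\theta_\epsilon$ are at least $c/L$ apart. Cross terms between cells are therefore negligible at times $0$ and $t_1$.

Commuting $X$ through $q$ and $p$ gives $\|(\mathcal LX)\chi\|\le C(\|\chi\|+\|q\chi\|+\|p\chi\|)$. Each diagonal term $E_0\langle\phi^\epsilon,X\phi^\epsilon\rangle$ thus changes by $O(t_1L)$. The last display equals $\langle\psi_0,X\psi_0\rangle+o(1)$, and (6) concludes the proof. ∎

### Flights

We say that pairs $(\psi^\hbar,z^\hbar)$ are *prepared at* an admissible point $z$ if $\|\Pi^\perp_{z^\hbar}\psi^\hbar\|\to0$ and $z^\hbar\to z$. If $x\in\Gamma_k$, we also require that $x^\hbar$ lie on the side into which $v$ points, with $|s_k(x^\hbar)|/\sqrt\hbar\to\infty$.

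Starting from $z^\hbar$ in the cell $\epsilon$, define $z_t=(x_t,v_t)$ by

$$db=-[\lambda b+\nabla V_\epsilon(x)]\,dt+\eta\,dY,\qquad b=v-\alpha x.\tag{10}$$

Let $\tau$ be the first time that $\min_k|s_k(x_t)|\le r$.

**Lemma 5.** *For prepared pairs, $\sup_{t\le\tau\wedge\bar t}\|\Pi^\perp_{z_t}\psi_t\|\to0$ in probability. Moreover, $(z_{\cdot\wedge\tau},\tau)$ converges in law to the first flight of $Z$ from $z$ and its duration.*

*Proof.* Replace the potential in (5) by the tangent $V_\epsilon(x_t)+\nabla V_\epsilon(x_t)\cdot(q-x_t)$, and insert

$$\Phi_t=\exp\big[\tfrac i\hbar(\tfrac12\alpha q^2+b_t\cdot q)+c_t\big].$$

The quadratic terms cancel by the choice of $\alpha$, and the linear terms cancel by (10). The constant terms define the scalar process $c_t$. Thus $\Phi_t$ is a multiple of $g_{z_t}$. We choose $\Phi_0$ to be a unit vector within $o(1)$ of $\psi^\hbar$.

We have $d\|\Phi\|^2=(2\kappa/\hbar)\|\Phi\|^2x\cdot dY$. Under $\|\Phi\|^2P_0$, the process $dW=dY-(2\kappa/\hbar)x\,dt$ is Brownian. Since $2\kappa\eta/\hbar=-\alpha\lambda$, equation (10) becomes

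$$dx=v\,dt+\eta_x\,dW,\qquad dv=-[\gamma v+\nabla V_\epsilon(x)]\,dt+\eta_v\,dW,\tag{11}$$

where

$$\eta_x=\frac\kappa{\operatorname{Im}\alpha}-\hbar\beta=O(\sqrt\hbar),\qquad\eta_v=\kappa\frac{\operatorname{Re}\alpha}{\operatorname{Im}\alpha}=\kappa+O(\sqrt\hbar).$$

Equation (11) has Lipschitz coefficients. This justifies the change of measure and supplies the moments needed in Lemma 2.

Before $\tau$, we have $V_\hbar=V_\epsilon$ within distance $cr$ of $x_t$, and the Gaussian weight outside that ball is $O(e^{-cL^2})$. Relative to the full equation, therefore,

$$h=0,\qquad\|F\|\le C\hbar^{-1}(\ell^2+e^{-cL^2})\|\Phi\|\le C\sqrt\hbar\,\|\Phi\|.$$

Lemma 2 proves the first assertion and allows us to compute the law from (11).

Solutions of (11) converge, locally uniformly in time, to those of (2) with the same noise. The first collision is transversal by Lemma 1, so the stopping times converge too. When $x\in\Gamma_k$ we must also exclude an immediate return. The path $x_t-\eta_xW_t$ has velocity $v_t$, so it moves away from $\Gamma_k$ on a short interval independent of $\hbar$, with probability arbitrarily close to one. Its initial distance dominates both $\eta_xW=O(\sqrt\hbar)$ and $r$. ∎

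## 4. SPLITTING AND RELOCALIZATION AT AN INTERFACE

A packet crosses an interface in a time of order $r$. The environment distinguishes points at distance $r$ only after a time of order $\hbar^2/r^2$, which is much longer. The collision is therefore nearly unitary, and it creates a cat state that the environment destroys afterwards. The next lemma makes this precise.

**Lemma 6.** *Suppose that $\|\Pi^\perp_{z^\hbar}\psi^\hbar\|\to0$, that $s(x^\hbar)=-r$, and that $z^\hbar$ tends to the incoming state $(x,v)$ of a regular collision. Put $t_0=2r/(v^\hbar\cdot\nabla s(x^\hbar))$, and compute $\hat z$ from (9) on $[t_0,t_0+t_1]$. Then $\hat z$ converges in law to $(x,v_-)$ with probability $R$ and to $(x,v_+)$ with probability $1-R$. The pair $(\psi_{t_0+t_1},\hat z)$ satisfies the conditions for being prepared, in probability.*

*Proof. Splitting.* Move the origin to $x^\hbar$, and evaluate $\mathbf n$, $w$, $v_\pm$ and the solution $u$ of (3) at $z^\hbar$. With $q=q_\parallel+q_n\mathbf n$, we have $s(q)=q_n-r+O(|q|^2)$.

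Decompose $u$ into incident, reflected and transmitted parts:

$$u_0=\theta(-y)e^{iwy},\qquad u_1=S_r\theta(-y)e^{-iwy},\qquad u_2=u-u_0-u_1 .$$

Put $c_0=1$, $c_1=-1$ and $c_2=w/w'$. If $w'$ is imaginary, take $c_2=1$ instead. Then

$$\sum_j\mathcal Hu_j=0,\qquad|\mathcal Hu_j|+|wu_j+ic_ju_j'|\le Ce^{-c|y|}.\tag{12}$$

As in geometrical optics, give each part its own envelope. With $\mathcal E=|v^\hbar|^2/2+V_-(0)$, define

$$\begin{aligned}
a_j(t,q)&=a\big(q_\parallel-v_\parallel t+[r+c_j(q_n-r)-wt]\mathbf n\big),\\
\Psi_t(q)&=e^{i(v_\parallel\cdot q-\mathcal Et+wr)/\hbar}\sum_{j=0}^2u_j\big(s(q)/\hbar\big)\,a_j(t,q).
\end{aligned}\tag{13}$$

For $t\le t_0$ the envelopes are centered within $O(r)$ of the origin. Outside a ball $|q|\le C_0r$, their contributions to all the norms below are smaller than every power of $\hbar$. Inside that ball,

$$\nabla s=\mathbf n+O(r),\qquad V_\hbar=V(0)+U_0(s/\hbar)+O(r),$$

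where $U_0$ is the profile at the new origin. Apart from the phase in (13), the residual $(i\hbar\partial_t-p^2/2-V_\hbar)\Psi$ is therefore

$$\sum_j\Big[(\mathcal Hu_j)(a_j-a_0)-i\hbar(wu_j+ic_ju_j')\,a_j'\Big]+O_{L^2}\big(r+\hbar^2/\ell^2\big).\tag{14}$$

Here $a_j'$ denotes $\mathbf n\cdot\nabla a$ at the argument of $a_j$, and we used the first identity in (12) to subtract $a_0$.

Since $r^2=o(\hbar)$, in the ball we have $|q_n-r|\le|s|+\hbar$. Thus $|a_j-a_0|\le C(|s|+\hbar)\ell^{-1-d/2}$. By (12), the sum in (14) is bounded by $C\hbar\,\ell^{-1-d/2}e^{-c|s|/\hbar}$. The whole residual consequently has norm at most

$$C\hbar\,\ell^{-1-d/2}(\hbar r^{d-1})^{1/2}+C\sqrt\hbar\le C\hbar^{3/8}L^{(d-1)/2}.$$

Apply Lemma 2 to the deterministic process $\Psi$. Its errors are $h=-A\Psi$ and $F=(\partial_t+G^\dagger)\Psi$. In these expressions each factor $q$ costs $O(r)$ and each factor $p$ costs $O(1)$. Hence

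$$\int_0^{t_0}\|F\|\,dt\le Cr\Big(\hbar^{-5/8}L^{(d-1)/2}+\frac{r^2}{\hbar^2}\Big)\to0,\qquad\int_0^{t_0}\|h\|^2dt\le\frac{Cr^3}{\hbar^2}\to0 .$$

The envelope $a_j$ is centered at $q_n-r=(wt-r)/c_j$. At $t=0$ only the incident term is non-negligible, and at $t=t_0$ only the other two can be. In the phases we may replace $s$ by $q_n-r$, because $r^2/\hbar\to0$. Therefore

$$\Psi_0=g_{z^\hbar}+o(1),\qquad\Psi_{t_0}=\chi_-+\chi_++o(1).\tag{15}$$

The $\chi_\pm$ are Gaussians with mean momenta $v_\pm$ and centers $x_\pm$ satisfying $\pm s(x_\pm)\ge cr$. Their widths are $O(\ell)$ in position and $O(\hbar^{1/4})$ in momentum. Their squared norms are

$$\|\chi_-\|^2=R,\qquad\|\chi_+\|^2=|S_t|^2/c_2=1-R,$$

except that $\chi_+=0$ when $w'$ is imaginary. By Lemma 2, $\psi_{t_0}$ equals $\chi_-+\chi_+$ up to a phase and an error that vanishes in probability.

*Relocalization.* Return to the original coordinates and restart the clock from $\chi_-+\chi_+$. Let $\phi^\pm$ be the evolution of $\chi_\pm$ in $V_\pm$. For $t\le t_1$, (8) gives

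$$\|(p-v_\pm)\phi_t^\pm\|_*\le C\hbar^{1/4}L,\qquad\|(q-x_\pm-tv_\pm)\phi_t^\pm\|_*\le C(\ell+t\hbar^{1/4}L).\tag{16}$$

Put $r_t=c(r+t)$. For small $c$, the two balls of radius $2r_t$ about $x_\pm+tv_\pm$ lie in their respective cells, and $V_\hbar=V_\pm$ on them. Let $\theta^\pm_t$ be rescaled smooth cutoffs supported in these balls and equal to $1$ on the concentric balls of radius $r_t$. By Chebyshev's inequality and (16), the part of $\phi^\pm_t$ outside the smaller ball has norm at most

$$C(\ell/r_t+\hbar^{1/4}L)=o(1).$$

By (7), the errors of $\theta^\pm\phi^\pm$ satisfy

$$\int_0^{t_1}\|F\|_*\,dt\le C\int_0^{t_1}\Big(\frac\ell{r_t^2}+\frac{\hbar^{1/4}L}{r_t}\Big)dt\le C\big(L^{-1}+\hbar^{1/4}L^2\big),\qquad\int_0^{t_1}\|h\|_*^2\,dt\le\frac{C\hbar^2}r .$$

Both bounds tend to zero. At time $t_1$, the true solution is thus

$$\phi=\theta^-\phi^-+\theta^+\phi^++o(1)=\phi^-+\phi^++o(1).$$

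Lemma 3 applies to both terms with the same $\hat z$, so $\|\Pi_{\hat z}^\perp\phi\|_*\to0$.

Because the cutoffs have disjoint supports, $P$ is within $o(1)$, in total variation, of

$$\|\phi^-\|^2P_0+\|\phi^+\|^2P_0 .$$

These two measures have masses $R$ and $1-R$. Under each of them, Lemma 3, (16) and the triangle inequality give, in mean square,

$$\hat v=v_\pm+o(1),\qquad\hat x=x_\pm+t_1v_\pm+o(t_1).$$

This identifies the limiting law. It also gives $\pm s(\hat x)\ge ct_1\gg\sqrt\hbar$ outside an event of vanishing probability. ∎

### Proof of the Theorem

Use (9) on $[0,t_1]$, and start (10) from the resulting $\hat z$. Let $\tau_1^\hbar$ be the end of this flight. Wait for the time $t_0+t_1$ of Lemma 6, restart (10) from the new $\hat z$, and continue in the same way.

Let $Z^\hbar$ follow (10) during flights. In a collision window it keeps its last value, and in the initial window it takes its first flight value. If a step is undefined, or if $t_0\notin(0,t_1]$, freeze the construction.

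Lemmas 5 and 6 hold for every deterministic sequence satisfying their hypotheses, and those hypotheses concern limits of finitely many real quantities. By the strong Markov property, Skorokhod representation and bounded convergence, they can be applied successively to random pairs. Lemma 4 starts this induction, and Lemma 1 guarantees that each limiting collision is regular.

For each $n$, the first $n$ flights and collisions therefore converge jointly in law, with localization throughout those flights on bounded time intervals. The windows have total length $O(nt_1)\to0$. By Lemma 1, the probability that $Z$ has $n$ collisions before $\bar t$ tends to zero as $n\to\infty$. This proves (i) and (ii).

For (iii), fix a small $\sigma\in(0,t)$. Let $\pi_\sigma$ be the probability that $Z$ has a collision in $[t-\sigma,t]$. By Lemma 1, $\pi_\sigma\to0$ as $\sigma\to0$.

Let $K^\hbar$ and $K^0$ be the time-$\sigma$ transition kernels of (11) and (2), using the potential of the starting cell and ignoring interfaces. Apply the comparison in Lemma 5 from time $t-\sigma$. Up to $O(\pi_\sigma)+o(1)$, in trace norm and total variation respectively,

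$$\rho_t=E\int\Pi_z\,K^\hbar(Z^\hbar_{t-\sigma},dz),\qquad\mu_t=E\,K^0(Z_{t-\sigma},\cdot).$$

By (i), it suffices to show that $K^\hbar(z^\hbar,\cdot)\to K^0(z,\cdot)$ in total variation whenever $z^\hbar\to z$ inside a cell.

On $[0,\sigma]$ write $W_{t'}=W^\perp_{t'}+\xi_1t'+\xi_2t'^2/\sigma$, where $(\xi_1,\xi_2)$ is a nondegenerate Gaussian vector independent of $W^\perp$. Fix $W^\perp$. Linearizing (11) shows that the map $(\xi_1,\xi_2)\mapsto(x_\sigma/\sigma^2,v_\sigma/\sigma)$ has derivative

$$\kappa\begin{pmatrix}1/2&1/3\\1&1\end{pmatrix}\otimes I_d+O(\sigma)+O(\sqrt\hbar/\sigma),$$

uniformly, since the Hessian is bounded. For small $\sigma$, and then small $\hbar$, these maps are global diffeomorphisms. They converge locally in $C^1$ to the corresponding map for (2). The conditional densities therefore converge pointwise, and hence in $L^1$ by Scheffé's lemma. Averaging over $W^\perp$ proves the claim, and letting $\sigma\to0$ proves (iii). ∎

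## 5. A CAT ON A TUNNEL BARRIER

Take $d=1$ and $V_\hbar(q)=U(q/\hbar)$, with $U$ even, bounded and compactly supported. Consider the cat of [1], with a relative phase added:

$$\psi_0\propto g_{(-Q/2,\,w)}+e^{i\vartheta}g_{(Q/2,\,-w)},\qquad w>0 .$$

Its two halves approach the barrier from opposite sides.

For fixed $Q>0$, the Theorem applies with $\mu_0=\frac12\delta_{(-Q/2,w)}+\frac12\delta_{(Q/2,-w)}$. Each realization selects one half, follows Langevin motion, and tunnels with probability $1-R$ at every encounter with the barrier. The limit does not depend on $\vartheta$, even if $\vartheta$ varies with $\hbar$.

Now take $Q=2r$. Condition (6) still holds, but $\mu_0$ sits on the barrier. The approximation (13) and its mirror image describe the two halves, and their outgoing envelopes coincide. By linearity and the relocalization argument of Lemma 6, the particle departs to the right with probability

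$$\tfrac12\big|S_t+e^{i\vartheta}S_r\big|^2+o(1).$$

If $0<R<1$ and $\vartheta=1/\hbar$, this has no limit. The hypothesis $\mu_0(\Gamma\times\mathbb R^d)=0$ therefore cannot be removed.

Nor can the collision windows be removed from (ii). By (15), a collision produces a state whose squared overlap with every coherent state is at most $\max(R,1-R)+o(1)$. The environment destroys this new cat within the window, but the weights $R$ and $1-R$ of its two branches remain in the limiting dynamics.
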